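\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ligx}{\mathcal{G}_{LI}(X)}
\newcommand{\gammax}{\mathcal{G}_{\Gamma}(X)}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\sym}{Sym_\infty(X)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Ultrametrics and Noncommutative Geometry\\ without Local Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
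Hughes proved that the local isometry groupoid of a compact, locally rigid, ultrametric space has an AF $C^*$-algebra whose $K_0$ group is the symmetry at infinity group of a tree. We drop local rigidity and determine exactly when each conclusion holds. The algebra is AF if and only if the orbits of the isometry group have bounded size; otherwise it is not even exact. The symmetry at infinity group always embeds in $K_0$, and is all of $K_0$ only in the locally rigid case.

The essential $C^*$-algebra of the groupoid is always the direct sum of a stably finite algebra and an algebra with approximately central copies of the Cuntz algebra $\cO_2$. For the Cantor tree it is simple and purely infinite, with vanishing $K$-theory. As a consequence, an invariant probability measure of an \'etale groupoid need not extend to a trace on the essential $C^*$-algebra. This answers a question of Miller and Scarparo.
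\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Motivated by Connes's space of Penrose tilings, Hughes \cite{Hug} studied a compact ultrametric space $X$ through the groupoid $\ligx$ of germs of its local isometries. His main result \cite[Theorem 1.1]{Hug} assumes that $X$ is \emph{locally rigid}, which is equivalent to finiteness of the isometry group $Isom(X)$. It says that $C^*\ligx$ is then an AF algebra, and that its ordered $K_0$ group is the \emph{symmetry at infinity group} $\sym$, the dimension group of a Bratteli diagram $B(X)$ built from the balls of $X$.

The hypothesis excludes the most familiar ultrametric spaces, such as the end space of the Cantor tree. It is needed there because $\ligx$ is Hausdorff only when $X$ is locally rigid \cite[Theorem 6.3]{Hug}. However, a non-Hausdorff \'etale groupoid $G$ still has a full algebra $C^*G$, a reduced algebra $C^*_rG$, and an essential algebra $C^*_\ess G$; the last is due to Exel and Pitts \cite{EP} and Kwa\'sniewski and Meyer \cite{KM}. This paper treats all three algebras for an arbitrary compact ultrametric space.

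\subsection{AF algebras and symmetry at infinity}

A ball is \emph{rigid} if its only self-isometry is the identity, and \emph{nowhere rigid} if it contains no rigid ball. Let $R\subseteq X$ be the union of the rigid balls and $N=X\setminus\overline R$ the union of the nowhere rigid ones. Thus, $X$ is locally rigid exactly when $R=X$.

Each ball $B$ has a class in $\sym$. If $A$ is any of the three algebras, there is a positive homomorphism
$$\iota\colon\sym\to K_0(A)$$
sending that class to $[1_B]$. We call a possibly nonseparable $C^*$-algebra AF if it is the closure of a directed union of finite dimensional subalgebras.

\begin{theorem}\label{thm:one}
Let $X$ be a compact ultrametric space, let $G=\ligx$, and let $A$ be any one of $C^*G$, $C^*_rG$, $C^*_\ess G$.
\begin{enumerate}
\item The following are equivalent:
(a) the orbits of $Isom(X)$ have bounded finite cardinality;
(b) $Isom(X)$ is a torsion group;
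(c) $A$ is AF;
(d) $A$ is exact;
(e) the quotient map $C^*G\to C^*_rG$ is injective.
\item If $A$ is the full or the reduced algebra, then $\iota$ is an order embedding. If $A$ is the essential algebra, then the kernel of $\iota$ is generated by the classes of the nowhere rigid balls.
\item The following are equivalent:
(a) $X$ is locally rigid;
(b) $A$ is separable;
(c) $\iota$ is bijective.
\end{enumerate}
\end{theorem}

Condition (1a) is strictly weaker than local rigidity; see Example~\ref{ex:clusters}.

\subsection{The essential algebra}

A \emph{Cuntz pair} in a unital $C^*$-algebra is a pair of isometries $(s_1,s_2)$ with $s_1s_1^*+s_2s_2^*=1$. The second main result gives the structure of the essential algebra, again with no hypothesis on $X$.

\begin{theorem}\label{thm:two}
If $X$ is a compact ultrametric space, then
$$C^*_\ess\ligx=A_R\oplus A_N,$$
where $A_R\neq0$ if and only if $R\neq\emptyset$, $A_N\neq0$ if and only if $N\neq\emptyset$, and the following hold.
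\begin{enumerate}
\item $A_R$ is the closure of an increasing union of unital, residually finite dimensional subalgebras. It is stably finite and, if nonzero, has a tracial state.
\item For every finite set $\mathcal F\subseteq A_N$ and $\epsilon>0$, there is a Cuntz pair $(s_1,s_2)$ in $A_N$ with $\|s_ja-as_j\|<\epsilon$ for $a\in\mathcal F$ and $j=1,2$. Consequently, $K_0(A_N)=K_1(A_N)=0$, the algebra $A_N$ is purely infinite, and every countable subset of $A_N$ lies in a separable subalgebra $D$ with $D\cong D\otimes\cO_2$.
\end{enumerate}
\end{theorem}

When the group $LI(X)$ of local isometries acts minimally, these theorems determine the $K$-theory of the essential algebra completely.

\begin{corollary}\label{cor:minimal}
If $LI(X)$ acts minimally on $X$, then $C^*_\ess\ligx$ is simple, and exactly one of the following holds:
\begin{enumerate}
\item $X$ is locally rigid, and the algebra is AF with $K_0\cong\sym$;
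\item $X$ has no rigid ball, and the algebra is purely infinite and not exact, with $K_0=K_1=0$.
\end{enumerate}
\end{corollary}

The end space of the Cantor tree is of the second kind, even though its local isometries preserve a probability measure. Miller and Scarparo \cite[Introduction]{MSc} ask whether every invariant Radon measure of an \'etale groupoid extends to a trace on the essential algebra. They prove this in several cases, for example when the isotropy groups are amenable. The general answer is no.

\begin{corollary}\label{cor:trace}
Let $X$ be the end space of the Cantor tree. There is a finitely generated group $\Gamma\leq Isom(X)$ whose germ groupoid $\gammax$ is minimal and has an invariant probability measure, but $C^*_\ess\gammax$ has no nonzero trace.
\end{corollary}

In particular, invariant measures do not detect finiteness of essential algebras. The dichotomy theorems of \cite{ACHMT} avoid this phenomenon by assuming that the reduced and essential algebras agree.

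Theorem~\ref{thm:two} rests on the Banach--Tarski paradox with Baire measurable pieces, due to Dougherty and Foreman \cite{DF}. The pieces become projections in the essential algebra by the ``scattering'' technique of Mart\'inez and Szak\'acs \cite{MSz}. Making the resulting Cuntz pairs approximately central is the main work. For this we use a cutting lemma that goes back to Conley and Miller \cite{CM}, followed by an interpolation in the spirit of Hirshberg, R{\o}rdam and Winter \cite{HRW}.

One matter is left open. When $X$ is not locally rigid, we do not compute the whole $K$-theory of the full algebra, of the reduced algebra, or of a nonzero summand $A_R$.

\subsection{Guide}

Sections~\ref{sec:balls} and \ref{sec:algebras} set up the geometry and the algebras. Theorem~\ref{thm:one}(1) is proved in Section~\ref{sec:AF}. The splitting and item (1) of Theorem~\ref{thm:two} are in Section~\ref{sec:paradox}, and item (2) is in Section~\ref{sec:central}. The rest of Theorem~\ref{thm:one} is proved in Section~\ref{sec:sym}, and the corollaries in Section~\ref{sec:examples}. Throughout, $X$ is a nonempty compact ultrametric space, $G=\ligx$, and $\bn=\{1,2,\dots\}$.

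\section{Balls, paths and finite group actions}\label{sec:balls}

In this section we describe $X$ as a space of paths and construct actions of finite $2$-groups on it.

\subsection{Recollections on the Bratteli diagram}

The following is the construction of \cite[Sections 8--10]{Hug}; it does not use local rigidity. List the nonzero distances of $X$ as $t_0>t_1>\cdots$. If the list is finite, continue it to a sequence decreasing to $0$. A \emph{ball of level $n$} is a closed ball of radius $t_n$; a ball is always considered together with its level. Write $B_n(x)$ for the ball of level $n$ containing $x$. The \emph{children} of a ball are its subballs of the next level.

The vertices of $B(X)$ at level $n$ are the isometry classes, or \emph{types}, of balls of level $n$. Choose a representative ball for each type. The edges leaving a vertex are the children of its representative, and each edge ends at the type of that child. For each edge, choose an isometry from the representative of its terminal vertex onto the child. Composing these isometries identifies the finite paths $p$ starting at the root with the balls $[p]$. It identifies $X$ with the space of infinite paths $(e_0,e_1,\dots)$, where two paths that first differ at $e_n$ are at distance $t_n$.

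If $p$ and $q$ end at the same vertex, the \emph{prefix exchange} $py\mapsto qy$ is an isometry $[p]\to[q]$. The group $\sym$ is the dimension group of $B(X)$.

Self-isometries of pairwise disjoint balls combine with the identity elsewhere to give an isometry of $X$. Any isometry between balls of the same level extends to an element of $LI(X)$; see \cite[Section 4]{Hug}. Let $LI_n\leq LI(X)$ consist of the elements that map each ball of level $n$ isometrically onto a ball of level $n$. These are compact groups, and $LI(X)$ is their increasing union.

Let $\nu(e)$ be the number of edges \emph{parallel} to $e$, that is, with the same endpoints, counting $e$ itself. The \emph{weight} of a finite path $p$ is
$$w(p)=\sum_{e\in p}\lfloor\log_2\nu(e)\rfloor,\qquad\text{so that}\qquad 2^{w(p)}\leq\prod_{e\in p}\nu(e)\leq 4^{w(p)}.$$
For a ball $B$, let $w(B)$ be the supremum of the weights of the paths starting at its type.

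\begin{lemma}\label{lem:weight}
A ball $B$ is rigid if and only if $w(B)=0$. If $B$ is nowhere rigid, then $w(B)=\infty$. If the orbit sizes of $Isom(X)$ have no finite bound, then there is an $x\in X$ with $w(B_n(x))=\infty$ for all $n$.
\end{lemma}

\begin{proof}
An isometry preserves the types of subballs, and hence the vertices along each path. Conversely, any permutation of each class of parallel edges defines an isometry. Thus, the orbits of $Isom(B)$ are the sets of paths in $B$ with a given sequence of vertices. This proves the first assertion, and the second follows by concatenating paths of positive weight. It also shows that unbounded orbit sizes force $w(X)=\infty$. A ball with $w=\infty$ has a child with $w=\infty$, which gives $x$.
\end{proof}

\subsection{Block actions}

\begin{definition}
Let $v$ be a vertex at level $n$, and let $P(v,m)$ be the set of paths from $v$ to level $m$. A \emph{block action} is a group action on $P(v,m)$ that preserves the vertices of each path and the length of the common initial segment of any two paths.
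\end{definition}

A block action induces an isometric action on each ball of type $v$, altering only the edges $e_n,\dots,e_{m-1}$.

\begin{lemma}\label{lem:block}
If $p\in P(v,m)$ and $Q$ is a group of order $2^j$ with $j\leq w(p)$, then $Q$ has a block action on $P(v,m)$ in which $p$ has trivial stabilizer.
\end{lemma}

\begin{proof}
Induct on the length of $p$, the case of length $0$ being trivial. Write $p=ep'$, let $v'$ be the end of $e$, and put $i=\min\{j,\lfloor\log_2\nu(e)\rfloor\}$. Choose $Q'\leq Q$ of index $2^i$. By induction, $Q'$ has a block action on $P(v',m)$ in which $p'$ has trivial stabilizer. Match coset representatives of $Q'$ with $2^i$ edges parallel to $e$, matching $1$ with $e$. This identifies the induced $Q$-set $Q\times_{Q'}P(v',m)$ with the paths that begin with one of these edges. Let $Q$ fix all other paths.
\end{proof}

\begin{lemma}[Disjoint Actions]\label{lem:disjoint}
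Let $x\in X$, and let $Q_1,Q_2,\dots$ be nontrivial finite $2$-groups with $\log_2|Q_k|\leq w(B_n(x))$ for all $k,n$. Then there are levels $n_1<n_2<\cdots$ and isometric actions of $Q_k$ on $X$, trivial outside
$$U_k=B_{n_k}(x)\setminus B_{n_{k+1}}(x),$$
together with balls $C_k\subseteq U_k$ whose $|Q_k|$ translates are pairwise disjoint. These actions combine to an isometric action of $\prod_kQ_k$.
\end{lemma}

\begin{proof}
Write $x=(e_0,e_1,\dots)$ and suppose $n_k$ has been chosen. If $\nu(e_i)>1$ for some $i\geq n_k$, then $B_{i+1}(x)$ has a sibling of the same type. Apply Lemma~\ref{lem:block} on that sibling and put $n_{k+1}=i+1$. Otherwise, apply Lemma~\ref{lem:block} on $B_{n_k}(x)$, with a path ending at some level $m$. The action preserves vertices, so it fixes the edges of $x$ and is trivial on $B_m(x)$. Put $n_{k+1}=m$. The combined maps are uniform limits of isometries, hence isometries.
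\end{proof}

\subsection{A free group}\label{sub:free}

Let $F\leq SL_2(\bz)$ be the free group on $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $F_k$ be the kernel of reduction modulo $2^{k+1}$. The $F_k$ decrease to the trivial group, and each $F/F_k$ is a nontrivial finite $2$-group. Put
$$M=\tfrac14(a+a^{-1}+b+b^{-1})\in\bc F.$$
We use two classical facts. By Kesten's theorem, $M$ has norm $\sqrt3/2$ on $\ell^2(F)$. By Selberg's theorem, there is a $\delta>0$ such that, for every $k$, the spectrum of $M$ on $\ell^2(F/F_k)$ misses $(1-\delta,1)$. See \cite[Chapter 4]{Lub}.

\section{The three $C^*$-algebras}\label{sec:algebras}

For $\Gamma\leq LI(X)$, let $\gammax$ be the groupoid of germs of elements of $\Gamma$; the case $\Gamma=LI(X)$ is $G$. Let $u_g$ be the characteristic function of the set of germs of $g\in\Gamma$. The products $u_g1_B$, with $B$ a ball, span a dense $*$-subalgebra $\bc\gammax$ of the full algebra. Restriction to the unit space extends to a positive contraction $E$ from the full algebra to the bounded Borel functions on $X$. It factors through the reduced algebra, and
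$$E(u_g1_B)=1_{B\cap\operatorname{int}\operatorname{Fix}(g)}.$$
The essential algebra is the quotient of the full algebra by the ideal of all $c$ such that $E(c^*c)$ vanishes off a meager set. See \cite{KM} or \cite[Section 2]{MSc}. Each $1_B$ is nonzero in all three algebras.

The prefix exchanges of level $n$ span a finite dimensional subalgebra of $\bc G$. These subalgebras increase with $n$, and their Bratteli diagram is $B(X)$. Their inclusions in $A$ induce the map $\iota$.

\subsection{A concrete model of the essential algebra}

Let $\mathcal M$ be the $C^*$-algebra on $\ell^2(X)$ generated by the permutation unitaries $u_g$, $g\in LI(X)$, and the projections $1_Z$, where $Z\subseteq X$ has the Baire property. Let $\mathcal N$ consist of the elements of $\mathcal M$ that vanish on $\ell^2(Y)$ for some comeager set $Y$. Each element of $\mathcal M$ is approximated using only countably many $u_g$, and each comeager set contains a comeager set invariant under a given countable group. Hence, $\mathcal N$ is a closed two-sided ideal. Put
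$$\cQ=\mathcal M/\mathcal N.$$
An identity in $\cQ$ may be checked on a comeager set, and so separately on each of countably many balls with dense union.

Let $\pi\colon C^*\gammax\to\mathcal M$ be the representation given by the action on $X$.

\begin{lemma}\label{lem:model}
The representation $\pi$ identifies $C^*_\ess\gammax$ with the subalgebra of $\cQ$ generated by the $u_g$, $g\in\Gamma$, and the $1_B$, with $B$ a ball. Moreover, $E(c)(x)=\langle\pi(c)\delta_x,\delta_x\rangle$ for $x\in R$, and this function is continuous on $R$.
\end{lemma}

\begin{proof}
For $c=u_g1_B$, the functions $E(c)$ and $x\mapsto\langle\pi(c)\delta_x,\delta_x\rangle$ agree off the nowhere dense set $\partial\operatorname{Fix}(g)$. By linearity and continuity they agree on a comeager set for every $c$. Thus, $E(c^*c)$ vanishes off a meager set if and only if $\pi(c)\in\mathcal N$. A local isometry fixing a point of $R$ is the identity near that point. This gives the last assertion for $c=u_g1_B$, and hence for all $c$.
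\end{proof}

In particular, the action of $C^*G$ on $\ell^2(R)$ descends to $C^*_\ess G$.

\subsection{Traces at finite levels}\label{sub:traces}

For each of the three algebras $A$, let $A_n$ be the closed span of the $u_g1_B$ with $g\in LI_n$ and $B$ any ball. Then $A$ is the closure of the increasing union of the unital subalgebras $A_n$.

For $x\in X$, let $\mu_{x,n}$ be the image of the Haar probability measure of $LI_n$ under $g\mapsto gx$. It gives positive mass to every neighborhood of $x$. Among the balls of level $n$, it gives equal mass to those with the type of $B_n(x)$ and no mass to the others. The formula
$$\tau_{x,n}(c)=\int E(c)\,d\mu_{x,n}$$
defines a state on the full and reduced algebras. It is tracial on $A_n$ because $\mu_{x,n}$ is $LI_n$-invariant.

If $x\in R$, choose $m\geq n$ with $B_m(x)$ rigid. Two elements of $LI_n$ taking $B_m(x)$ to the same ball agree on it, so $LI_n\cdot x$ is a finite subset of $R$. By Lemma~\ref{lem:model}, $\tau_{x,n}$ is then defined on the essential algebra as well.

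\section{Approximate finite dimensionality and exactness}\label{sec:AF}

The two propositions of this section prove Theorem~\ref{thm:one}(1), since AF algebras are exact.

\begin{proposition}
If the orbits of $Isom(X)$ have bounded size, then $Isom(X)$ is a torsion group, all three algebras are AF, and $C^*G=C^*_rG$.
\end{proposition}

\begin{proof}
The group $LI_n$ contains the product of the isometry groups of the balls of level $n$ with finite index, and that product lies in $Isom(X)$. Hence, the orbits of $LI_n$ have bounded size. A finitely generated group has only finitely many subgroups of each finite index. It follows that every finitely generated subgroup of $LI_n$ is finite; in particular, $Isom(X)$ is torsion.

A finite subset of $\bc G$ therefore lies in the span of the $u_g1_B$, where $g$ ranges over a finite subgroup of some $LI_n$ and $B$ over the balls of level $n$. This span is a finite dimensional $*$-algebra. The full and reduced norms are both $C^*$-norms on it, so they agree, and the conclusions follow.
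\end{proof}

The non-exactness argument below is Wassermann's \cite{Was}; compare \cite[Section 3.7]{BO}. The use of a spectral gap follows Higson, Lafforgue and Skandalis \cite{HLS}.

\begin{proposition}
If the orbit sizes of $Isom(X)$ have no finite bound, then $Isom(X)$ contains $F$, none of the three algebras is exact, and $C^*G\neq C^*_rG$.
\end{proposition}

\begin{proof}
Take $x$ from Lemma~\ref{lem:weight} and apply Lemma~\ref{lem:disjoint} with $Q_k=F/F_k$. This gives a faithful isometric action of $F$ fixing $x$.

\emph{Non-exactness.} Let $D\subseteq A$ be generated by the $u_f$, $f\in F$. The elements $u_q1_{C_k}u_{q'}^*$, for $q,q'\in Q_k$, are nonzero matrix units. Their unit $\sum_q1_{qC_k}$ commutes with $D$. Multiplication by it is a $*$-homomorphism $\lambda_k\colon D\to\mathcal B(\ell^2Q_k)$ that restricts on $F$ to the regular representation of $Q_k$.

Fix a free ultrafilter $\omega$ on $\bn$ and put
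$$\mathbb M=\prod_k\mathcal B(\ell^2Q_k),\qquad \mathbb J=\{c\in\mathbb M \mid \lim_\omega\operatorname{tr}(c_k^*c_k)=0\},$$
where $\operatorname{tr}$ is the normalized trace. In the minimal tensor product $D\otimes\mathbb M$, consider
$$T=\tfrac14\sum_{f\in\{a^{\pm1},b^{\pm1}\}}u_f\otimes(\lambda_k(u_f))_k.$$
Let $\xi_k=|Q_k|^{-1/2}\sum_q\delta_q\otimes\delta_q$. The state
$$d\otimes c\mapsto\lim_\omega\langle(\lambda_k(d)\otimes c_k)\xi_k,\xi_k\rangle$$
vanishes on $D\otimes\mathbb J$ by the Cauchy--Schwarz inequality, and equals $1$ at $T$. So $T$ has norm $1$ modulo $D\otimes\mathbb J$.

On the other hand, $\lim_\omega\operatorname{tr}$ is faithful on $\mathbb M/\mathbb J$ and restricts to the canonical trace of $F$. Thus, $F$ generates $C^*_rF$ in $\mathbb M/\mathbb J$. By Fell's absorption principle, the image of $T$ in $D\otimes(\mathbb M/\mathbb J)$ has norm $\sqrt3/2$. Hence, $D$ is not exact. Exactness passes to subalgebras, so $A$ is not exact.

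\emph{The full and reduced norms.} In a regular representation of $G$, the group $F$ permutes the germs with a given source. The stabilizer of a germ with range $z$ consists of the $f$ acting trivially near $z$. It contains $F_k$ if $z\in U_k$, is trivial if $z=x$, and is $F$ otherwise. By Section~\ref{sub:free}, the spectrum of $M$ in $C^*_rG$ misses an interval $(1-\delta',1)$.

Now $F$ embeds in the isotropy group at $x$. Let $H$ be the kernel of the homomorphism $F\to\bz$ with $a,b\mapsto1$, and let $G_x$ be the set of germs with source $x$. The representation of $C^*G$ on $\ell^2(G_x/H)$ has the $F$-invariant subspace $\ell^2(F/H)=\ell^2(\bz)$. There $M$ has spectrum $[-1,1]$. Thus, $C^*G\to C^*_rG$ is not injective.
\end{proof}

\section{Paradoxical decompositions of nowhere rigid balls}\label{sec:paradox}

In this section we split the essential algebra and construct Cuntz pairs in it. We regard $C^*_\ess G$ as a subalgebra of $\cQ$.

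\subsection{Marked blocks}\label{sub:marked}

Let $\mathcal U$ be a collection of balls, closed under passing to subballs, such that every ball in $N$ contains a member of $\mathcal U$. We construct levels $0=n_1<n_2<\cdots$ and, for each nowhere rigid type $v$ at level $n_k$, a path $p_v\in P(v,n_{k+1})$ and a block action of $F/F_k$ on $P(v,n_{k+1})$, such that
\begin{enumerate}
\item $p_v$ has trivial stabilizer in $F/F_k$;
\item $[qp_v]\in\mathcal U$ for every path $q$ from the root to $v$.
\end{enumerate}
Given $n_k$, start with a path from $v$ of weight at least $\log_2|F/F_k|$, using Lemma~\ref{lem:weight}. Extend it once for each of the finitely many $q$ to achieve (2). Extend all these paths to a common level $n_{k+1}>n_k$, and apply Lemma~\ref{lem:block}. At the remaining types of level $n_k$, use the trivial action.

The \emph{$k$th block} of $x=(e_0,e_1,\dots)$ is the segment from level $n_k$ to level $n_{k+1}$. We say that $x$ is \emph{marked at $k$} if this block is one of the $p_v$. For $I\subseteq\bn$, let $\beta_I$ be the isometric action of $F$ on $X$ that applies the block actions to the blocks indexed by $I$. It is trivial outside $N$. If $I$ is infinite, the points marked at infinitely many $k\in I$ form a dense $G_\delta$ in $N$. By (1), they have trivial stabilizers under $\beta_I$.

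For a ball $C$, put
$$I(C)=\{k\text{ odd}\mid n_k\geq\text{the level of }C\}.$$
The action $\beta_{I(C)}$ preserves $C$.

\begin{proposition}\label{prop:proj}
If $Z\subseteq N$ has the Baire property, then $1_Z\in C^*_\ess G$. In fact, $1_Z$ lies in the $C^*$-algebra generated by $u_g$ and $u_{g'}$ for two isometries $g,g'$ of $X$.
\end{proposition}

\begin{proof}
Changing $Z$ by a meager set, assume it is open, and write it as a disjoint union of balls. Use the construction above with $\mathcal U$ the set of all balls. Let $F$ act by $\beta_{I(C)}$ on each ball $C$ of the union, and trivially outside $Z$. This action is isometric, and it is free on an invariant set $Z'$ that is comeager in $Z$. The operator $M$ has norm at most $\sqrt3/2$ on $\ell^2(Z')$ and is the identity on $\ell^2(X\setminus Z)$. Hence, $M^j\to1-1_Z$ in $\cQ$.
\end{proof}

\begin{proof}[Proof of the splitting and of Theorem~\ref{thm:two}(1)]
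Let $A=C^*_\ess G$. The set $N$ is invariant, so $1_N$ is a central projection of $A$. Also $1-1_N=1_R$ in $\cQ$. Put $A_N=1_NA$ and $A_R=1_RA$. By the Baire category theorem, each summand is nonzero exactly when the corresponding open set is nonempty.

By Lemma~\ref{lem:model}, $A_R$ acts faithfully on $\ell^2(R)$. Under $1_RA_n$, this space is the direct sum of the finite dimensional spaces $\ell^2(LI_n\cdot x)$. So $1_RA_n$ is residually finite dimensional, and the limit $A_R$ is stably finite. If $x\in R$, any weak$^*$ cluster point of the states $\tau_{x,n}$ is a tracial state on $A_R$.
\end{proof}

\subsection{Commuting Cuntz pairs}

\begin{definition}
Let $\cP$ be a family of pairwise disjoint balls in $N$. Let $W(\cP)=\prod_{C\in\cP}Isom(C)$, regarded as a subgroup of $Isom(X)$. Let $D(\cP)\subseteq\cQ$ be the closed span of the $1_Zu_g$, where $g\in W(\cP)$ and $Z\subseteq\bigcup\cP$ has the Baire property.
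\end{definition}

By Proposition~\ref{prop:proj}, $D(\cP)$ is a $C^*$-subalgebra of $A_N$. Its unit is $1_{\bigcup\cP}$. We say that a Cuntz pair \emph{commutes} with an operator, or with another pair, if the generated $C^*$-algebras commute.

We need the following theorem of Dougherty and Foreman \cite{DF}; see also \cite[Theorem 1.1]{MU}.

\begin{theorem}[Dougherty--Foreman]\label{thm:DF}
Suppose $F$ acts freely by homeomorphisms on a Polish space $\Omega$. Then there are Baire measurable maps $c_1,c_2\colon\Omega\to F$, taking finitely many values, such that the maps $y\mapsto c_j(y)y$ are injective and their images partition $\Omega$.
\end{theorem}

\begin{proposition}\label{prop:pairs}
Let $\cP_0$ and $\cP_1$ each be a family of pairwise disjoint balls in $N$. There are a family $\cP$ of pairwise disjoint balls with union dense in $N$, and Cuntz pairs $\psi_i$ in $D(\cP_i)$ and $\chi$ in $D(\cP)$, such that for $i=0,1$:
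\begin{enumerate}
\item each ball of $\cP$ either lies in a ball of $\cP_i$ or misses $\bigcup\cP_i$;
\item $\psi_i$ commutes with the prefix exchanges between balls of $\cP_i$ of equal type;
\item $\chi$ commutes with $\psi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Section~\ref{sub:marked} to the collection $\mathcal U$ of balls that satisfy the alternative in (1) for both values of $i$. Let $I$ range over the tails of the sequence of odd numbers and the tails of the sequence of even numbers.

Let $q_I\colon X\to\Omega_I$ be the surjection that records only the blocks indexed by $I$, where $\Omega_I$ has the topology of a subspace of a product of finite sets. This map is continuous. It is also open: for $k\in I$, the image of a ball of level $n_{k+1}$ consists of all points of $\Omega_I$ with prescribed entries up to index $k$. The action $\beta_I$ descends to $\Omega_I$. Let $\Omega_I'$ be the $G_\delta$ set on which it is free. Then $q_I^{-1}(\Omega'_I)$ is a comeager subset of $N$.

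Apply Theorem~\ref{thm:DF} once, to the disjoint union of all the $\Omega_I'$, and put
$$\sigma^I_j(x)=\beta_I\bigl(c_j(q_Ix)\bigr)x\qquad\text{for }x\in q_I^{-1}(\Omega_I').$$
The maps $\sigma^I_1,\sigma^I_2$ are injections of $q_I^{-1}(\Omega_I')$ whose images partition that set. They preserve vertices and alter only the blocks indexed by $I$, in a way that depends only on those blocks. Since $q_I$ is continuous and open, the level sets of $c_j\circ q_I$ have the Baire property. One finite subset of $F$ serves for all $I$.

Define $\psi_i$ to be the pair of operators $\delta_x\mapsto\delta_{\sigma_j^{I(C)}(x)}$ on each $C\in\cP_i$. For a fixed $f\in F$, the maps $\beta_{I(C)}(f)|_C$ combine to one element of $W(\cP_i)$. Hence, each member of $\psi_i$ is a finite sum of terms $1_Zu_g$ in $D(\cP_i)$. On $C$ the maps neither read nor alter the prefix defining $C$, which proves (2).

Let $\cP$ consist of the balls $B_{n_{k+1}}(x)$, where $x$ is marked at some even number and $k$ is the least such number. These balls are pairwise disjoint, have dense union in $N$, and belong to $\mathcal U$. This proves (1). On such a ball, define $\chi$ by the maps $\sigma^I_j$ with $I=\{l\text{ even}\mid l>k\}$. As before, $\chi$ is a Cuntz pair in $D(\cP)$.

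Whether $x$ is marked at $k$ depends only on its $k$th block. Therefore, $\chi$ reads and alters only even blocks. By (1), it preserves each $C\in\cP_i$. On $C$, the pair $\psi_i$ reads and alters only odd blocks. So, on a comeager subset of $C$, the maps defining $\chi$ commute with those defining $\psi_i$ and with their partial inverses. This proves (3).
\end{proof}

\section{Approximately central Cuntz pairs}\label{sec:central}

This section proves Theorem~\ref{thm:two}(2). Given finitely many local isometries, we cover a comeager part of $N$ by two sets in which their orbits break into finite pieces. Each set carries an exactly invariant Cuntz pair, and we pass slowly from one pair to the other across the overlap.

\subsection{Paths of Cuntz pairs}

The first lemma is a familiar property of wreath products of symmetric groups.

\begin{lemma}\label{lem:involutions}
Every element of $W(\cP)$ is a product of two elements of $W(\cP)$ of order at most $2$.
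\end{lemma}

\begin{proof}
It suffices to find, for an isometry $g$ of a ball $B$, an isometry $r$ of $B$ with $r^2=1$ and $rgr=g^{-1}$; then $g=r\cdot rg$. Replace $g$ on each subball of level $m$ by the prefix exchange with the same image. This gives isometries converging to $g$ as $m\to\infty$. Since $Isom(B)$ is compact, we may assume that $g$ has this form for some $m$.

Induct downward on the level of $B$. At level $m$ we have $g=1$. Otherwise, consider a cycle $C,gC,\dots,g^{k-1}C$ of children of $B$. By induction, there is an isometry $r'$ of $C$ with $r'^2=1$ that conjugates $g^k|_C$ to its inverse. The formula $r(g^ix)=g^{-i}r'x$, for $x\in C$ and $i\in\bz$, is therefore well defined. Doing this for each cycle gives $r$.
\end{proof}

\begin{lemma}\label{lem:paths}
There is an absolute constant $\ell$ with the following property. If two Cuntz pairs in a unital $C^*$-algebra commute, or are conjugate by a self-adjoint unitary, then they are joined by an $\ell$-Lipschitz path of Cuntz pairs parametrized by $[0,1]$.
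\end{lemma}

\begin{proof}
For a self-adjoint unitary $r$, conjugate by $\exp(i\pi t(1-r)/2)$. Two commuting pairs are the images of $(s_j\otimes1)$ and $(1\otimes s_j)$ under a unital $*$-homomorphism from $\cO_2\otimes\cO_2$. The unitary $u=\sum_js_j^*\otimes s_j$ satisfies $u(s_j\otimes1)=1\otimes s_j$. Now $\cO_2\otimes\cO_2\cong\cO_2$ has connected unitary group \cite{Cun,Ror}. So $u$ is a finite product of exponentials, and one fixed Lipschitz path from $1$ to $u$ serves in all cases.
\end{proof}

\subsection{Cutting orbits into finite pieces}

Fix $n$ and a finite symmetric set $S\subseteq LI_n$ containing the identity, and let $\Gamma$ be the group it generates. A point $x$ is \emph{regular} if every element of $\Gamma$ fixing $x$ is the identity near $x$. The regular points form an invariant dense $G_\delta$. The \emph{$S$-components} of a set $V\subseteq X$ are the components of the graph on $V$ that joins $x$ to $gx$ for $g\in S$.

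The next lemma is a form of the theorem that locally finite Borel graphs generically have asymptotic separation index at most one \cite{CM,CJMST}. We include a proof adapted to our setting.

\begin{lemma}[Cutting]\label{lem:cut}
For every integer $L\geq2$, there are a $\Gamma$-invariant dense $G_\delta$ set $Y$ of regular points and a continuous function $h\colon Y\to\{0,\frac1L,\dots,1\}$ such that
\begin{enumerate}
\item $|h(gx)-h(x)|\leq1/L$ for $g\in S$ and $x\in Y$;
\item all $S$-components of $\{h<1\}$ and of $\{h>0\}$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the least $j$ with $y\in S^jx$, or $\infty$ if there is none. Put $r=2L$. In this proof, distances refer to $\rho$, and chains and components refer to steps of length at most $r$. Write $Z^+=S^rZ$ and $\partial Z=Z^+\setminus Z$.

We build an increasing sequence of clopen sets, each with components of bounded diameter and with a locally constant coloring by $0$ and $1$ extending the previous one. Start with the empty set. Let $K$ be the current set, with components of diameter at most $d$. For a set $Z$, let $\widehat Z$ be the union of $Z$ and the components of $K$ that meet $Z^+$. Then $\partial\widehat Z$ misses $K$, and $\widehat Z$ lies within distance $r+d$ of $Z$. If $Z$ is clopen, so is $\widehat Z$, since it results from finitely many applications of $Z'\mapsto Z'\cup(Z'^+\cap K)$.

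Put $c=4r+2d$. At step $k$, choose a regular point in the $k$th ball of an enumeration of all balls. Take a subball $\Delta_k$ about it so small that each element of $S^{2c+2r+d}$ either is the identity on $\Delta_k$ or moves $\Delta_k$ off itself. Distinct points of $\Delta_k$ are then more than $2c+2r+d$ apart. Put
$$Z_0=\widehat{\Delta_k},\qquad Z_1=\widehat{Z_0^+},\qquad K'=K\cup Z_1^+.$$
Give $\partial Z_1$ the color $1$ and all other new points the color $0$. In particular, $\partial Z_0\subseteq Z_1\setminus K$ has color $0$.

Every point of $Z_1^+$ is within $c$ of $\Delta_k$. By the separation of $\Delta_k$, each component of $K'$ is either a component of $K$ or lies within $c+r+d$ of a single point of $\Delta_k$. So the construction continues with $K'$.

Let $Y$ be the set of regular points whose orbit lies in the dense open set $\bigcup_k\Delta_k$. Consider a monochromatic chain starting in $\Delta_k$. If its color is $1$, it cannot cross $\partial Z_0$; if its color is $0$, it cannot cross $\partial Z_1$. Thus, it stays in one component of $K'$. It follows that both color classes $Y_0,Y_1$ of $Y$ have finite components.

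Define $h(x)=\max\{0,1-\rho(x,Y_1)/L\}$. This function is continuous on $Y$ and satisfies (1). We have $\{h<1\}=Y_0$. An $S$-path in $\{h>0\}$ stays within distance $L-1$ of a chain in $Y_1$. This proves (2).
\end{proof}

\subsection{Towers}

Fix $L$, $Y$ and $h$ as in Lemma~\ref{lem:cut}, and put
$$V_0=N\cap\{h<1\},\qquad V_1=N\cap\{h>0\},\qquad V_{01}=V_0\cap V_1.$$
Let $V$ be one of these three sets.

\begin{definition}
A \emph{$V$-tower} is a finite nonempty set $\cT$ of balls in $N$, all of one level $m\geq n$ and all meeting $V$, such that:
\begin{enumerate}
\item $h$ is constant on $Y\cap gC$ for each $C\in\cT$ and $g\in S$;
\item if $C\in\cT$, $g\in S$, and $gC$ meets $V$, then $gC\in\cT$; we call $g|_C$ a \emph{move};
\item any two balls of $\cT$ are joined by exactly one map that is a composition of moves. This isometry is called the \emph{transport} between them.
\end{enumerate}
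\end{definition}

\begin{lemma}\label{lem:towers}
For $i=0,1,01$, there is a family $\cP_i$ of pairwise disjoint balls that covers $V_i$ and is a disjoint union of $V_i$-towers. Every ball of $\cP_0$ or $\cP_1$ that meets $V_{01}$ lies in a ball of $\cP_{01}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an $S$-component of $V$. For large $m$, the balls $B_m(y)$, $y\in\Lambda$, are distinct and form a $V$-tower. Indeed, (1) and (2) follow from the continuity of $h$. For (3), the loops in the finite graph on $\Lambda$ are generated by finitely many loops. Each of these fixes a regular point, so it is the identity near that point.

Take the balls that belong to a $V$-tower but lie in no ball of smaller level belonging to a $V$-tower. They are pairwise disjoint and cover $V$. Suppose $C\in\cT$ lies in a ball $C'$ of smaller level in a tower $\cT'$. If $g|_C$ is a move, then $gC'$ meets $V$, so $gC\subseteq gC'\in\cT'$. Hence, either all balls of $\cT$ are selected or none are.

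Finally, the balls of a $V_0$-tower or $V_1$-tower that meet $V_{01}$ split into $V_{01}$-towers. This gives the last assertion.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
We may assume $N\neq\emptyset$. We construct a Cuntz pair $\phi$ in $A_N$ that commutes with $1_B$ for each ball $B$ of level $n$, and whose members have commutators of norm at most $12\ell/L$ with each $u_g$, $g\in S$. Since $n$, $S$ and $L$ are arbitrary, this gives the first assertion.

\emph{Step 1: two invariant pairs.} Apply Proposition~\ref{prop:pairs} to the families $\cP_0,\cP_1$ of Lemma~\ref{lem:towers}, obtaining $\psi_0,\psi_1,\chi$ and $\cP$. Choose a base ball in each tower. For $i=0,1$, define $g_i\in W(\cP_i)$ on $C\in\cP_i$ as the prefix exchange from $C$ to its base ball, followed by the transport back to $C$. Put
$$\phi_i=u_{g_i}\psi_iu_{g_i}^*.$$
By Proposition~\ref{prop:pairs}(2), $\phi_i$ commutes with the transports of the towers in $\cP_i$. Thus, it is a Cuntz pair in $D(\cP_i)$, with unit $1_{V_i}$, that commutes with $h$ and with $1_{V_i}u_g1_{V_i}$ for all $g\in S$.

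\emph{Step 2: a path on the overlap.} Let $\cZ$ consist of the base balls of the towers in $\cP_{01}$, and put $Z=\bigcup\cZ$. Every ball of $\cP_0$, $\cP_1$ or $\cP$ that meets $Z$ lies in a ball of $\cZ$, by Lemma~\ref{lem:towers} and Proposition~\ref{prop:pairs}(1). Hence, multiplication by $1_Z$ maps each of $D(\cP_0)$, $D(\cP_1)$ and $D(\cP)$ unitally and homomorphically into $D(\cZ)$. Consider the Cuntz pairs
$$1_Z\phi_0,\qquad 1_Z\psi_0,\qquad 1_Z\chi,\qquad 1_Z\psi_1,\qquad 1_Z\phi_1.$$
By Lemma~\ref{lem:involutions}, the first two are related by two conjugations with self-adjoint unitaries, and so are the last two. The middle pair commutes with both its neighbors. Six applications of Lemma~\ref{lem:paths} give a $6\ell$-Lipschitz path of Cuntz pairs in $D(\cZ)$ from $1_Z\phi_0$ to $1_Z\phi_1$.

Use the transports to copy an operator from each base ball to every ball of its tower. This takes an operator $1_{Z'}u_g$, with $g\in W(\cZ)$, to an operator of the same form with an isometry in $W(\cP_{01})$. It also preserves the property of vanishing on a comeager set. So it defines a unital $*$-homomorphism
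$$\Theta\colon D(\cZ)\to D(\cP_{01}).$$
The image of $\Theta$ commutes with $h$ and with $1_{V_{01}}u_g1_{V_{01}}$ for $g\in S$. By Step 1, $\phi_i$ also commutes with these operators, and it preserves the balls of $\cP_{01}$. Therefore, $\Theta(1_Z\phi_i)=1_{V_{01}}\phi_i$. Applying $\Theta$ to our path gives a $6\ell$-Lipschitz path $\eta_t$ of Cuntz pairs in the image of $\Theta$, with
$$\eta_0=1_{V_{01}}\phi_0,\qquad\eta_1=1_{V_{01}}\phi_1.$$

\emph{Step 3: the estimate.} Let $z_j$ be the characteristic function of $N\cap\{h=j/L\}$, and put
$$\phi=z_0\phi_0+\sum_{0<j<L}z_j\eta_{j/L}+z_L\phi_1.$$
This is a Cuntz pair in $A_N$. It commutes with the balls of level $n$, because all towers have level at least $n$. For $g\in S$, Lemma~\ref{lem:cut}(1) gives
$$1_Nu_g=\sum_{|i-j|\leq1}v_{ij},\qquad v_{ij}=z_iu_gz_j.$$
The pair $\phi$ commutes with each $v_{jj}$. If $|i-j|=1$, then Steps 1 and 2 show that
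$$\phi v_{ij}-v_{ij}\phi\quad\text{equals}\quad(\eta_{i/L}-\eta_{j/L})v_{ij}\quad\text{or}\quad v_{ij}(\eta_{i/L}-\eta_{j/L}).$$
The first formula holds when $0<i<L$ and the second when $0<j<L$; one of these cases occurs since $L\geq2$. Each such term lies in $z_i\cQ z_j$ and has norm at most $6\ell/L$. The terms with $i=j+1$ have orthogonal domains and orthogonal ranges, as do those with $i=j-1$. The total norm is therefore at most $12\ell/L$.

\emph{Step 4: the consequences.} Let $y$ be a projection or a unitary in a matrix algebra over $A_N$. For a Cuntz pair almost commuting with the entries of $y$, the element $s_1ys_1^*+s_2ys_2^*$ is close to $y$. Hence, $[y]=2[y]$, and both $K$-groups vanish. For positive $c\in A_N$, we can make $s_i^*cs_j$ arbitrarily close to $\delta_{ij}c$. So every nonzero positive element is properly infinite, and $A_N$ is purely infinite.

Given a countable set, repeatedly adjoin countably many Cuntz pairs to obtain a separable unital subalgebra $D$ that itself has approximately central Cuntz pairs. Such an algebra satisfies $D\cong D\otimes\cO_2$ by \cite[Theorem 7.2.2]{Ror}.
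\end{proof}

\section{The symmetry at infinity group}\label{sec:sym}

We now finish the proof of Theorem~\ref{thm:one}. We use that $K_0(A)$, with its positive cone, is the direct limit of the $K_0(A_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:one}(2)]
Write $\xi\in\sym$ as an integer combination of balls of some level $m$, and let $f\colon X\to\bz$ be the corresponding function. For $n\geq m$, the element $\xi$ is represented at level $n$ by the vector
$$f_n(v)=\sum_{B\text{ of type }v}f(B).$$
If $B_n(x)$ has type $v$ and there are $k(v)$ balls of that type, then
$$\tau_{x,n}(f)=f_n(v)/k(v).$$

Let $A$ be the full or reduced algebra. If $\iota(\xi)\geq0$, then the class of $f$ is positive in some $K_0(A_n)$. The traces $\tau_{x,n}$ give $f_n\geq0$, so $\xi\geq0$. In the same way, $\iota(\xi)=0$ gives $f_n=0$. Thus, $\iota$ is an order embedding.

For the essential algebra, the traces with $x\in R$ are available. If $\iota(\xi)=0$, they show that some $f_n$ is supported on nowhere rigid types. Conversely, if $B$ is nowhere rigid, then $1_B\in A_N$, so $[1_B]=0$ by Theorem~\ref{thm:two}.
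\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(3)]
If $X$ is locally rigid, every germ is the germ of a prefix exchange. All three algebras are then the AF algebra of $B(X)$, and $\iota$ is the standard isomorphism. This is Hughes's theorem.

Suppose instead that $x\notin R$. Apply Lemmas~\ref{lem:weight} and \ref{lem:disjoint} with every $Q_k$ of order $2$. For $\Sigma\subseteq\bn$, let $g_\Sigma$ be the product of the generators of the $Q_k$ with $k\in\Sigma$. If $k\in\Sigma'\setminus\Sigma$, then
$$1_{C_k}(u_{g_\Sigma}-u_{g_{\Sigma'}})1_{C_k}=1_{C_k}.$$
So these unitaries are at mutual distance at least $1$, and $A$ is not separable.

If $A$ is the essential algebra and $N\neq\emptyset$, then $\iota$ is not injective, by item (2), because every ball has a nonzero class in $\sym$. In the remaining cases choose $y_k\in C_k$. For the essential algebra choose $y_k\in R$, which is possible because $R$ is now dense. Consider the projections $p_\Sigma=\frac12(1-u_{g_\Sigma})\in A_0$. If $\Sigma\subseteq\Sigma'$ and $k\in\Sigma'\setminus\Sigma$, then
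$$E(p_{\Sigma'})-E(p_\Sigma)\geq\tfrac12\,1_{C_k},$$
and so $\tau_{y_k,n}(p_{\Sigma'})>\tau_{y_k,n}(p_\Sigma)$ for every $n$. Hence, $[p_\Sigma]\neq[p_{\Sigma'}]$ in $K_0(A)$. There is an uncountable chain of subsets of $\bn$, so $K_0(A)$ is uncountable. Since $\sym$ is countable, $\iota$ is not surjective.
\end{proof}

\section{Minimal actions and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
A groupoid of germs is topologically free, and a minimal, topologically free \'etale groupoid has a simple essential algebra \cite[Theorem 7.26]{KM}. The set $R$ is open and invariant, so it is $X$ or empty. The first case is Hughes's theorem. In the second case $N=X$, and the orbit sizes of $Isom(X)$ are unbounded because $w(X)=\infty$. Apply Theorems~\ref{thm:one}(1) and \ref{thm:two}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Here $N=X$. The proof of Proposition~\ref{prop:pairs}, with $\cP_0=\cP_1=\{X\}$, gives a Cuntz pair in $\cQ$ whose members are finite sums of terms $1_Zu_g$ with $g\in Isom(X)$. By Proposition~\ref{prop:proj}, the pair lies in the $C^*$-algebra generated by the unitaries of finitely many isometries. Let $\Gamma$ be generated by these isometries and the binary odometer. Then $\Gamma$ acts minimally and preserves the uniform measure. By Lemma~\ref{lem:model}, $C^*_\ess\gammax$ contains a Cuntz pair. Every trace $\tau$ on it therefore satisfies $\tau(1)=2\tau(1)$, so $\tau=0$.
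\end{proof}

\begin{example}\label{ex:clusters}
Let $X$ consist of a point $x_\infty$ and disjoint finite sets $X_1,X_2,\dots$ of sizes $c_k\geq1$. Put $d(x,x_\infty)=e^{-j}$ for $x\in X_j$, and $d(x,y)=e^{-\min\{j,k\}}$ for distinct $x\in X_j$ and $y\in X_k$. Then $Isom(X)$ is the product of the symmetric groups of the $X_k$. The set $R$ is dense, so the essential algebra is stably finite. The space is locally rigid if and only if $c_k=1$ for all large $k$. Its algebras are AF if and only if $(c_k)$ is bounded. Thus, $c_k=2$ gives AF algebras outside the scope of \cite{Hug}, while $c_k=k$ gives stably finite algebras that are not exact.
\end{example}

\begin{example}
Let $X$ be the end space of the infinite $n$-ary tree, $n\geq2$. Then $\sym\cong\bz[\frac1n]$. This group order embeds as a proper subgroup of the uncountable group $K_0C^*_r\ligx$. It maps to zero in the $K$-theory of the quotient $C^*_\ess\ligx$, which is simple and purely infinite with $K_0=K_1=0$.
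\end{example}

\end{document}
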